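# Three-body decay of the Gross–Pitaevskii ground state for a class of unstable interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetime of the ground state of $N$ trapped bosons in the Gross–Pitaevskii regime after an attraction of arbitrary strength is switched on. The attraction may bind dimers and larger clusters, but it must leave the two-body zero energy scattering state unchanged. For most coupling constants the state survives in norm for all times $t=o(N)$. If the coupling drifts at any positive speed on the time scale $N$, the survival probability converges to an explicit exponential. Its exponent is a three-body spectral quantity times $\int\varphi^6$, where $\varphi$ is the Gross–Pitaevskii minimizer. This derives the three-body recombination law for the first decay event from the unitary $N$-body evolution.

## 1 Introduction

This note concerns the fate of a Bose–Einstein condensate whose Hamiltonian is not stable. Jeblick and Pickl [JP] derived the time-dependent Gross–Pitaevskii equation for potentials with a small attractive part. They rely on operator inequalities of Yin [Y] which exclude bound clusters, and they expect collapse in finite time when these inequalities fail. The forces between alkali atoms do bind, and yet alkali condensates are long-lived. The physical explanation is that a molecule can only form in a collision of three atoms. The decay rate should therefore be proportional to the integral of the cubed density [KSS, B, K], with a coefficient given by the imaginary part of the three-body scattering hypervolume [T, ZT]. Our aim is to prove such a law.

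We work on the space $L^2_s(\mathbb R^{3N})$ of symmetric functions. The repulsive gas has the Hamiltonian
$$
H_0=\sum_{j=1}^N(-\Delta_j+|x_j|^2)+\sum_{i<j}V_{ij},\qquad V_{ij}=N^2V(N(x_i-x_j)),\quad V\ge0 .
$$
Let $\Phi>0$ be its normalized ground state and $E$ its energy. We add an attraction of the same range and order of magnitude:
$$
H_\lambda=H_0-\lambda\Gamma,\qquad \Gamma=\sum_{i<j}w_{ij}+\sum_{i<j<k}W_{ijk}\ge0 .
$$
The two-body part $w$ and the three-body part $W$ are specified below, and either may vanish. The main example is an arbitrary radial well acting in the partial waves $\ell\ge2$. For large $\lambda$ the bottom of the spectrum of $H_\lambda$ lies below $-cN^4$, whereas $E=O(N)$. We study
$$
i\partial_t\Psi_t=H_{\lambda+\varepsilon t/N}\Psi_t,\qquad \Psi_0=\Phi , \tag{1.1}
$$
where $\varepsilon\ge0$ is a drift of the coupling. There are of order $N^3$ triples, each is in contact with probability $N^{-6}$, and a collision lasts a time $N^{-2}$. This suggests a lifetime of order $N$.

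For $V\geq0$ the Gross–Pitaevskii dynamics was derived in [ESY, P2], and a norm approximation in [COS]. Three-body interactions are treated in [TV]. Attraction is allowed in [JP] under a stability condition, and in [P1, C] for softer scalings. These results describe the condensate, not its decay. Exponential decay laws are classical for perturbed embedded eigenvalues of a fixed operator [H]. Here the spectrum is discrete for every $N$, and irreversibility emerges only as $N\to\infty$. To our knowledge, the recombination law has not previously been derived from many-body dynamics.

The result has three limitations. First, the pair attraction must annihilate the scattering state, which excludes a purely local pair attraction. Second, actual decay is proved for every $\varepsilon>0$ but not for $\varepsilon=0$. Third, we compute the probability that no decay has occurred, and we do not follow the gas afterwards.

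We first compute the evolution for complex $\lambda$. There, dissipation replaces the missing stability estimate and the problem reduces to a three-body equation. We then return to real $\lambda$ by analyticity, and the drift supplies the compactness needed for this step. Averaging over the coupling of a positive perturbation is a standard device [SW]. The use of complex time for a linear sweep goes back to the multistate Landau–Zener problem [DO, BE, S]. Path integral bounds on three-particle clusters were used in [LS2].

## 2 Main Result

Constants $C$ are independent of $N$ and may change from line to line. Scalar products are linear in the second argument. Put $h=-2\Delta+V$ on $L^2(\mathbb R^3)$. Let $f$ solve $hf=0$ with $f\to1$ at infinity, so that $f(r)=1-a/|r|$ outside the support of $V$. Let $\varphi>0$ be the normalized minimizer of
$$
\int|\nabla\varphi|^2+|x|^2|\varphi|^2+4\pi a|\varphi|^4 ,
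$$
and set $I=\int\varphi^6$. The function $\varphi$ lies in $H^2$ and is bounded by $Ce^{-|x|}$ [LSY].

**Assumption 2.1.** There is $R\ge1$ such that the following holds.

(a) $V\ge0$ is bounded, radial, nonzero and supported in the ball $B_R$.

(b) $w\ge0$ is a bounded operator on $L^2(B_R)\subset L^2(\mathbb R^3)$. It vanishes on odd functions, and $wf=0$.

(c) $W(x_1,x_2,x_3)\ge0$ is bounded, symmetric and translation invariant. It vanishes if two of its arguments are more than $R$ apart.

The operator $w_{ij}$ is $N^2w$ acting in the variable $N(x_i-x_j)$ at fixed $x_i+x_j$, and $W_{ijk}=N^2W(Nx_i,Nx_j,Nx_k)$. No smallness is assumed. For instance, $w$ may be any bounded radial function $V^-\ge0$ supported in $B_R$, times the projection onto even angular momenta $\ell\ge2$.

**Definition 2.2.** For three particles we use the center of mass $X$ and the coordinates $\xi=(r,s)$, where $r=x_1-x_2$ and $s=x_3-(x_1+x_2)/2$. Put
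$$
T=-\tfrac32\Delta_s,\qquad h_3=h+T+V(s-r/2)+V(s+r/2),\qquad \psi=\lim_{t\to\infty}e^{-th_3}1 .
$$
Then $0<\psi\le1$ and $h_3\psi=0$. Let $\mathfrak E$ be the completion of the permutation symmetric functions in $C_c^\infty(\mathbb R^6)$ in the norm $\langle\omega,h_3\omega\rangle^{1/2}$. With $c=w^{1/2}$ acting in $r$, define
$$
Q\omega=(\sqrt3\,c\,\omega,\;W^{1/2}\omega)\in\mathcal K:=L^2(\mathbb R^6)\oplus L^2(\mathbb R^6).
$$
For symmetric $\omega$ we have $\|Q\omega\|^2=\langle\omega,\Gamma_3\omega\rangle$, where $\Gamma_3$ is the unscaled attraction of three particles. By Hardy's inequality in $r$, the map $Q:\mathfrak E\to\mathcal K$ is bounded. Set
$$
K=QQ^*,\qquad v=Q\psi .
$$
Lemma 3.7 shows that $v\in\mathcal K$. Let $\mu$ be the spectral measure of $K$ in the vector $v$, and define a locally finite measure on $(0,\infty)$ by
$$
\nu(B)=\int_{\{k>0:\ 1/k\in B\}}k^{-2}\,d\mu(k).
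$$

The measure $\nu$ is a pure three-body object. It vanishes below $\lambda_3=1/\|K\|$, the threshold for the nonnegativity of $h_3-\lambda\Gamma_3$. We write $\nu'$ for the density of its absolutely continuous part.

**Theorem 2.3.** *Let Assumption 2.1 hold, let $\Psi_t$ solve (1.1), and put $Z_N(\lambda,\tau)=e^{iEN\tau}\langle\Phi,\Psi_{N\tau}\rangle$.*

*(a) For all $\varepsilon,\tau\ge0$,*
$$
\int_{\mathbb R}\|\Psi_{N\tau}-e^{-iEN\tau}\Phi\|^2\,\frac{d\lambda}{1+\lambda^2}\le C\tau(1+\varepsilon^2\tau^2).
$$

*(b) Let $\varepsilon>0$ and let the sweep start at $\lambda=0$. Then, in $L^1_{\rm loc}([0,\infty),d\tau)$,*
$$
\lim_{N\to\infty}|Z_N(0,\tau)|^2=\exp\Big(-\frac{\pi I}{3\varepsilon}\,\nu\big((0,\varepsilon\tau]\big)\Big).
$$

*(c) Let $\varepsilon,\tau>0$. Then, in $L^1_{\rm loc}(\mathbb R,d\lambda)$,*
$$
\lim_{N\to\infty}|Z_N(\lambda,\tau)|^2=\exp\Big(-\frac{\pi I}{3\varepsilon}\,\nu\big((\lambda,\lambda+\varepsilon\tau]\big)\Big).
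$$
*In particular, in the same sense,*
$$
\lim_{\varepsilon\downarrow0}\lim_{N\to\infty}|Z_N(\lambda,\tau)|^2=\exp\Big(-\frac\pi3\,\nu'(\lambda)\,\tau\int\varphi^6\Big). \tag{2.1}
$$

The decay really takes place, as the next statement shows.

**Proposition 2.4.** *(a) We have $\nu\ne0$ if $W\neq0$. The same holds if $w$ is rotation invariant and does not annihilate the regular solution of $hf_2=0$ with $\ell=2$. This covers every nonzero well $V^-$ in the example above.*

*(b) Let $W=0$ and let $w$ be the projection onto the five functions $\chi(|r|)Y_{2m}$, with $\chi\neq 0$ compactly supported. Let $J$ be an open interval of couplings for which $-2\Delta-\lambda w$ has a negative eigenvalue. Then there is a potential $V_0$ such that, for $V=\delta V_0$ and all small $\delta>0$, we have $\nu'>0$ on a subset of $J$ of positive measure.*

**Remark 2.5.**

1. Part (a) of the theorem includes fixed coupling. For any $t_N=o(N)$, the state $\Psi_{t_N}$ is close to $\Phi$ in norm, up to a phase, outside a set of $\lambda$ of locally vanishing measure. Complete condensation in $\varphi$ then persists, however unstable $H_\lambda$ is.

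2. Decay does not begin before the *three-body* threshold, although the $N$-body instability can set in much earlier. In Proposition 2.4(b) we have $\lambda_3\ge c>0$ uniformly in $\delta$. A product state concentrated on the scale $1/N$ has energy below $-cN^4$ for a suitable $c>0$ as soon as $\lambda\ge C\delta$.

3. An atom of $\nu$ marks a coupling at which $h_3-\lambda\Gamma_3$ has a zero mode in $\mathfrak E$. The survival probability then jumps by a Landau–Zener factor. The absolutely continuous part found in Proposition 2.4(b) comes from outgoing states of one dimer and one atom. Thus (2.1) is the recombination law.

4. For $\operatorname{Im}\lambda>0$ put
$$
\sigma(\lambda)=-\frac I6\,\lambda\,\langle v,(1-\lambda K)^{-1}v\rangle . \tag{2.2}
$$
Then $\operatorname{Im}\sigma\le0$, and the rate in (2.1) equals $-2\operatorname{Im}\sigma(\lambda+i0)$. The number $\sigma/N$ is the complex energy shift of the gas. It plays the role of the change of the hypervolume term in [T, ZT].

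## 3 Proof of Theorem 2.3

We first state two stationary conditions which imply the theorem. The subsections that follow verify them. For $\operatorname{Im}\lambda>0$ the operator $H_\lambda$ is dissipative, so
$$
u_\lambda=N^{-1}(H_\lambda-E-i/N)^{-1}\Phi
$$
is analytic in $\lambda$ and satisfies $\|u_\lambda\|\le1$.

**Lemma 3.1.** *Suppose that*
$$
\langle\Phi,\Gamma\Phi\rangle\le C/N, \tag{3.1}
$$
*and that for every $\lambda$ with $\operatorname{Im}\lambda>0$*
$$
\lim_{N\to\infty}\big\|u_\lambda-(\sigma(\lambda)-i)^{-1}\Phi\big\|=0 . \tag{3.2}
$$
*Then the conclusions of Theorem 2.3 hold.*

*Proof.* We subtract $E$ from all Hamiltonians. For fixed $N$ the operator $\Gamma$ is bounded, so $Z_N(\cdot,\tau)$ is entire. For complex $\lambda$,
$$
\partial_t\|\Psi_t\|^2=-2\operatorname{Im}\lambda\,\|\Gamma^{1/2}\Psi_t\|^2 .
$$
Hence $|Z_N|\le1$ on the closed upper half plane.

*Step 1: part (a).* Take $\lambda=i$ and write $Z=Z_N(i,\tau)$. Then
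$$
\int_0^{N\tau}\|\Gamma^{1/2}\Psi_t\|^2dt\le\tfrac12(1-|Z|^2)\le|1-Z| .
$$
We also have $\partial_t\langle\Phi,\Psi_t\rangle=i(i+\varepsilon t/N)\langle\Phi,\Gamma\Psi_t\rangle$. Integrating and using the Cauchy–Schwarz inequality gives
$$
|1-Z|\le(1+\varepsilon^2\tau^2)N\tau\langle\Phi,\Gamma\Phi\rangle .
$$
For real $\lambda$ the integrand in (a) is $2-2\operatorname{Re}Z_N(\lambda,\tau)$. Poisson's formula and (3.1) now prove (a).

*Step 2: complex coupling.* Put $y_\lambda=(\sigma(\lambda)-i)u_\lambda$. By (3.2) and Cauchy's formula, $y_\lambda-\Phi$ and $\partial_\lambda y_\lambda$ tend to zero locally uniformly in the upper half plane. Moreover
$$
(H_\lambda-E-\sigma(\lambda)/N)y_\lambda=(\sigma(\lambda)-i)(\Phi-y_\lambda)/N .
$$
With $\lambda(t)=\lambda+\varepsilon t/N$, the vector $\exp\big(-\frac iN\int_0^t\sigma(\lambda(t'))dt'\big)y_{\lambda(t)}$ therefore solves the equation up to $o(1/N)$ for $t\le N\tau$. The propagator is a contraction, so
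$$
Z_N(\lambda,\tau)\to Z_\infty(\lambda,\tau):=\exp\Big(-i\int_0^\tau\sigma(\lambda+\varepsilon\tau')\,d\tau'\Big),\qquad\operatorname{Im}\lambda>0 .
$$
A primitive of $\sigma$ is
$$
\Theta(\lambda)=\frac I6\int\Big(\frac\lambda k+\frac{\log(1-\lambda k)}{k^2}\Big)d\mu(k),
$$
where the integrand equals $-\lambda^2/2$ at $k=0$. Away from the atoms of $\nu$ we have $\operatorname{Im}\Theta(\lambda+i0)=-\frac{\pi I}6\nu((0,\lambda])$. So for $\varepsilon>0$ the boundary value of $|Z_\infty|^2$ is the limit claimed in (c).

*Step 3: part (c).* Let $U(\lambda,\lambda')$ be the unitary propagator of $H_{\varepsilon t/N}-E$ from time $N\lambda'/\varepsilon$ to time $N\lambda/\varepsilon$. Put $e(\lambda)=U(0,\lambda)\Phi$. Then
$$
Z_N(\lambda,\tau)=\langle e(\lambda+\varepsilon\tau),e(\lambda)\rangle .
$$
Part (a) with $\tau=\delta/\varepsilon$ gives, for $0<\delta\le1$,
$$
\int\|e(\lambda+\delta)-e(\lambda)\|^2\frac{d\lambda}{1+\lambda^2}\le C\delta/\varepsilon .
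$$
By the Riesz–Kolmogorov criterion, the sequence $Z_N(\cdot,\tau)$ is precompact in $L^2_{\rm loc}(\mathbb R)$. By Step 2, every limit point has Poisson integral $Z_\infty$, so it is the boundary value of $Z_\infty$. This proves the first limit in (c). The limit (2.1) follows from Lebesgue's differentiation theorem.

*Step 4: part (b).* Start (1.1) at a coupling $\lambda'\in[-1,0]$ and run it until $\lambda(t)=0$. The energy is nonincreasing and $H_0\geq E$, so
$$
|\lambda(t)|\,\|\Gamma^{1/2}\Psi_t\|^2\le|\lambda'|\langle\Phi,\Gamma\Phi\rangle .
$$
It follows that $|\partial_t\langle\Phi,\Psi_t\rangle|\le C|\lambda'|/N$. Therefore $\|e(0)-e(\lambda')\|^2\le C|\lambda'|^2/\varepsilon$.

By (c) and dominated convergence, $|\langle e(\lambda),e(\lambda')\rangle|^2$ converges in $L^1_{\rm loc}$ on $\{\lambda>\lambda'\}$. The limit does not depend on $\lambda'$ when $\lambda'<0$. Average over $\lambda'\in(-\delta,0)$, let $N\to\infty$, and then let $\delta\to0$. $\square$

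*Proof of Theorem 2.3.* Condition (3.1) is proved in Section 3.3 and condition (3.2) in Section 3.4. $\square$

### 3.1 The scattering state

The assumption $wf=0$ enters through the following decay estimate.

**Lemma 3.2.** *For $A>0$ there is a kernel $\mathbf G_A(r)\in L^2(B_R)$ such that $c(h+A)^{-1}S=\int\mathbf G_A(r)S(r)\,dr$. With $\kappa=\min(1,\sqrt A)$,*
$$
\|\mathbf G_A(r)\|\le C(1+|r|)^{-3}e^{-\kappa|r|/8}.
$$
*For fixed $r$, the kernel is continuous in $A$ and tends to zero as $A\to\infty$. In particular,*
$$
\int\sup_{A\ge\kappa^2}\|\mathbf G_A(r)\|\,dr\le C\log(2/\kappa),\qquad 0<\kappa\le1 . \tag{3.3}
$$

*Proof.* It suffices to estimate $G=(h+A)^{-1}\chi$ for $\chi=c\chi'$ with $\|\chi'\|\le1$. Such a $\chi$ is even, supported in $B_R$ and orthogonal to $f$.

Since $V\ge0$, we have $|G|\le(-2\Delta+A)^{-1}|\chi|$. This settles $A\ge1$ and the limit $A\to\infty$. Continuity follows from the resolvent identity.

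For $A\le1$ the same bound gives $|G|\le C(1+|r|)^{-1}e^{-\kappa|r|/2}$. Write $G=(-2\Delta+A)^{-1}\rho$, where $\rho=\chi-VG$ is even and supported in $B_R$. Put $m=\int\rho=A\int G$. A second order Taylor expansion of the Yukawa kernel yields
$$
|G(r)|\le C\big(|m|\,|r|^{-1}+|r|^{-3}\big)e^{-\kappa|r|/6},\qquad|r|\ge2R. \tag{3.4}
$$
From $hf=0$ and $\langle f,\chi\rangle=0$ we get $\int fG=0$. Thus $m=A\int(1-f)G$, where $0\le1-f\le C/(1+|r|)$. The first bound on $G$ gives $|m|\le C\kappa$. Inserting (3.4) improves this to $|m|\le C\kappa^2$, and then (3.4) proves the claim. $\square$

Let $\Omega_L$ be the set of $\xi$ for which all three pair distances are at most $L$.

**Lemma 3.3.** *If $\omega\in L^2_{\rm loc}(\mathbb R^6)$ satisfies $h_3\omega=0$ and $\int_{\Omega_L}|\omega|^2=o(L^6)$, then $\omega=0$.*

*Proof.* By Kato's inequality, $|\omega|$ is subharmonic after a linear change of variables. Apply the mean value inequality on large balls. $\square$

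### 3.2 Bounds for states of low energy

Let $P=\mathbb 1(H_0\le E+1)$. For $u\in L^2_s(\mathbb R^{3N})$, let $\tilde u\in L^2(\mathbb R^{3N-9})$ be its partial scalar product with $\varphi^{\otimes3}$ in the first three variables.

We use one many-body result from the literature ([NRS, Theorem 1.1], extending [LS1]). It states that $E/N$ converges to the Gross–Pitaevskii energy. It also states that, for any sequence of unit vectors with energy $E+o(N)$, the $k$-particle density matrices converge in trace norm to the projection onto $\varphi^{\otimes k}$. Hence
$$
\sup_{u\in\operatorname{Ran}P,\ \|u\|\le1}\|u-\varphi^{\otimes3}\otimes\tilde u\|\to0 . \tag{3.5}
$$

For $M\le N$, let $H^{(M)}$ be the operator $H_0$ for $M$ particles, with the same $V_{ij}$. Let $E_M$ be its lowest eigenvalue. Adding one particle in the oscillator ground state shows that
$$
0\le E_M-E_{M-1}\le C . \tag{3.6}
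$$
By the Feynman–Kac formula, dropping nonnegative potentials increases the heat kernel pointwise. We use this throughout.

Call a family of functions $g$ *tame* if, for each $k$ and each choice of $k$ variables,
$$
\|g(x_1,\dots,x_k,\cdot)\|\le C_k\prod_{j\le k}e^{-|x_j|}
$$
uniformly in $N$. For such $g$, confining $l$ variables to within $O(1/N)$ of other variables, with no closed loop of constraints, reduces $\|g\|^2$ to $O(N^{-3l})$. We call this the *counting rule*.

**Lemma 3.4.** *The unit vectors in $\operatorname{Ran}P$ form a tame family. For $t\le1$ and fixed $N-M$, the operators $e^{-t(H^{(M)}-E)}$ preserve tameness. Moreover $\tilde\Phi$ is tame and $\|(H^{(N-3)}-E)\tilde\Phi\|\le C$.*

*Proof.* Write $u=e^{-(H_0-E)}u'$ with $\|u'\|\le e$, and drop all interactions involving $x_1,\dots,x_k$. By (3.6) the remaining particles contribute a bounded operator. The oscillator kernel has $L^2$-norm at most $Ce^{-|x|}$ in its second argument. This proves the first claim. The second follows in the same way with the free heat kernel.

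Tameness of $\tilde\Phi$ is immediate. For the last claim, take the partial scalar product of $(H_0-E)\Phi=0$ with $\varphi^{\otimes3}$ and let the one-body operators act on $\varphi$. Each of the $O(N)$ interactions involving $x_1,x_2,x_3$ contributes $O(1/N)$, by tameness and $\int N^2V(Nx)\,dx=O(1/N)$. $\square$

Write $u[X,\xi]\in L^2(\mathbb R^{3N-9})$ for $u(x_1,x_2,x_3,\cdot)$ when the three points have center $X$ and relative coordinates $\xi/N$. Thus
$$
\|u\|^2=N^{-6}\iint\|u[X,\xi]\|^2\,dX\,d\xi .
$$

**Lemma 3.5.** *For every $L$, uniformly over $u\in\operatorname{Ran}P$ with $\|u\|\le1$,*
$$
\int_{\Omega_L}\!\int\big\|u[X,\xi]-\psi(\xi)\varphi(X)^3\tilde u\big\|^2dX\,d\xi\to0 .
$$

*Proof.* Split $H_0=\mathbf h+H^{(N-3)}+Y$, where $\mathbf h=-\Delta_1-\Delta_2-\Delta_3+V_{12}+V_{13}+V_{23}$. The remainder $Y$ contains the trap for the first three particles and their interaction with the others. Fix $0<t\le1$ and put
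$$
u_t=e^{t(H_0-E)}u,\qquad g=e^{-t(H^{(N-3)}-E)}u_t,\qquad d=e^{-t\mathbf h}g-u .
$$
The function $d$ is tame, and by Duhamel's formula
$$
d=\int_0^te^{-t'(\mathbf h+H^{(N-3)}-E)}\,Yu_{t'}\,dt' .
$$
Fix $x\in\mathbb R^9$ and take the scalar product with $d(x,\cdot)$. With $p_{t'}$ the free heat kernel on $\mathbb R^9$,
$$
\|d(x,\cdot)\|^2\le\int_0^t\!\!\int p_{t'}(x,y)\,\big\langle e^{-t'(H^{(N-3)}-E)}|d(x,\cdot)|,\;Y(y,\cdot)|u_{t'}(y,\cdot)|\big\rangle\,dy\,dt' .
$$
Both functions in the scalar product are tame, apart from the factor $Y$. So each of the $O(N)$ interactions in $Y$ contributes $O(e^{-|y|}/N)$, and the trap contributes $O(|y|^2e^{-|y|})$. Hence
$$
\|d(x,\cdot)\|^2\le Ct\,e^{-|x|/2}. \tag{3.7}
$$

By (3.5), $g=\varphi^{\otimes3}\otimes\tilde g+g'$ with $\|g'\|\to0$. Domination by $p_t$ gives
$$
\int\|(e^{-t\mathbf h}g')[X,\xi]\|^2dX\le Ct^{-3}\|g'\|^2\to0 .
$$

Next put $\varphi_t=e^{t\Delta}\varphi$ and apply the Feynman–Kac formula to $e^{-t\mathbf h}\varphi^{\otimes3}$. Brownian motion in $\mathbb R^3$ is transient. So, up to an error tending to zero in mean, the Feynman–Kac weight depends only on the path up to time $1/N$. During this time the particles move by $o(1)$. The mean of the weight tends to $\psi(\xi)$ for the starting point $[X,\xi]$, and to $1$ for three fixed distinct points. Thus $e^{-t\mathbf h}\varphi^{\otimes3}$ tends to $\psi(\xi)\varphi_t(X)^3$ at $[X,\xi]$, and to $\varphi_t^{\otimes3}$ in $L^2(\mathbb R^9)$. It is dominated by $\varphi_t^{\otimes3}$.

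The second limit and (3.7) give $\tilde u=\langle\varphi,\varphi_t\rangle^3\tilde g+O(\sqrt t)+o(1)$. The first limit and (3.7) then prove the lemma on letting $N\to\infty$ and afterwards $t\to0$. $\square$

For higher energies we need a weight which discounts large clusters. For $L\geq R$, let $n$ be the number of indices $j\ge4$ with $|x_j-x_1|\le L/N$.

**Lemma 3.6.** *Let $u$ be symmetric and $q=N\langle u,(H_0-E)u\rangle$. With $C$ independent of $L$,*
$$
\int_{\Omega_L}\!\int\big\|\big((1+n)^{-1}(1-P)u\big)[X,\xi]\big\|^2dX\,d\xi\le Cq\,(L^3+L^6N^{-1/2}).
$$

*Proof.* The Sobolev–Poincaré inequality and $\int V>0$ give
$$
\int_{B_{2L}}|g|^2\le CL^3\int_{B_{2L}}\big(|\nabla g|^2+V|g|^2\big).
$$
Given finitely many points, choose a maximal $L$-separated subset. The balls of radius $2L$ around its members have bounded overlap and cover the $L$-neighborhood of all the points. Let $\mathcal A$ be the event that some other particle lies within $L/N$ of $x_1$. After scaling, we obtain for symmetric $g$ in $M\in\{N-1,N\}$ variables
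$$
\|\mathbb 1_{\mathcal A}g\|^2\le CL^3N^{-2}\Big\langle g,\Big(-\Delta_1+\sum_{j\geq2}V_{1j}\Big)g\Big\rangle\le CL^3N^{-3}\langle g,H^{(M)}g\rangle . \tag{3.8}
$$
Let $\mathbb 1_{1j}$ be the indicator of $|x_1-x_j|\le L/N$.

First let $u_>$ be the part of $u$ with $H_0-E>N$. Since $E\le CN$, we have $\langle u_>,H_0u_>\rangle\le Cq/N$. Averaging over the choice of the labels $2$ and $3$ gives
$$
\|(1+n)^{-1}\mathbb 1_{12}\mathbb 1_{13}u_>\|^2\le CN^{-2}\|\mathbb 1_{\mathcal A}u_>\|^2\le CqL^3N^{-6}.
$$

Now let $u_\Lambda$ be the part of $u$ with $\Lambda/2<H_0-E\le\min(\Lambda,N)$, where $\Lambda\geq2$ is dyadic. Write $u_\Lambda=e^{-(H_0-E)/\Lambda}u'$ and put $g=e^{-(H^{(N-1)}-E)/\Lambda}|u'|$, where $H^{(N-1)}$ acts on all variables except $x_3$. Then $|u_\Lambda|\le e^{\Delta_3/\Lambda}g$, so
$$
\sup_{x_3}|u_\Lambda|^2\le C\Lambda^{3/2}\int|g|^2dx_3 .
$$
By the spectral theorem and (3.6), $\langle g,H^{(N-1)}g\rangle\le CN\|u_\Lambda\|^2$. Integrate over $x_3$, average over the label $2$, and use (3.8):
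$$
\|(1+n)^{-1}\mathbb 1_{12}\mathbb 1_{13}u_\Lambda\|^2\le C(L/N)^3\Lambda^{3/2}N^{-1}\,L^3N^{-2}\|u_\Lambda\|^2\le CqL^6N^{-7}\Lambda^{1/2}.
$$
Summing the square roots over dyadic $\Lambda\le2N$ completes the proof. $\square$

### 3.3 Proof of condition (3.1)

Let $c_{12}=N^{-1}w_{12}^{1/2}$. For compactly supported $g\in L^2(\mathbb R^6)$ put
$$
\mathcal Jg=\sum_{j\ge3}g(\xi_{12j})\,\varphi(X_{12j})^3\,\tilde\Phi\big((x_l)_{l\ne1,2,j}\big),
$$
where $X_{12j}$ and $\xi_{12j}/N$ are the coordinates of the triple $(x_1,x_2,x_j)$.

Let $m$ be the number of indices $j\ge3$ for which $x_j$ lies within $L/N$ of $(x_1+x_2)/2$. Suppose $g$ is supported in $|s|\le L$. On $\{m\le1\}$ the summands of $\mathcal Jg$ have disjoint supports. On $\{m\ge2\}$ the Cauchy–Schwarz inequality and the counting rule bound the squared norm by $O(N^{-7})$. Hence
$$
N^5\|\mathcal Jg\|^2\to I\|g\|^2 . \tag{3.9}
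$$

**Lemma 3.7.** *We have $N^5\|c_{12}\Phi\|^2\le C$ and $c\psi\in L^2(\mathbb R^6)$. Moreover,*
$$
\lim_{L\to\infty}\limsup_{N\to\infty}N^5\big\|c_{12}\Phi-\mathcal J(\mathbb 1_{|s|\le L}\,c\psi)\big\|^2=0 .
$$

*Proof.* *Step 1: an equation for the pair.* Let $z=(x_1+x_2)/2$ and
$$
F(r)=\Phi\big(z+\tfrac r{2N},\,z-\tfrac r{2N},\,\cdot\big)\in L^2(dz\,dx_3\cdots dx_N).
$$
Then $\|c_{12}\Phi\|^2=N^{-3}\|cF\|^2$. The eigenvalue equation reads $(h+A)F=-S_1-S_2$, where
$$
A=N^{-2}\big(-\tfrac12\Delta_z+H^{(N-2)}-E_{N-2}+1\big)\ge N^{-2},
$$
$$
S_1(r)=\sum_{j\ge3}\sum_\pm V\big(N(z-x_j)\pm r/2\big)F(r),
$$
$$
S_2(r)=N^{-2}\big(|x_1|^2+|x_2|^2-E+E_{N-2}-1\big)F(r).
$$
The operator $A$ commutes with $h$, so
$$
cF=-\int\mathbf G_A(r)\,(S_1+S_2)(r)\,dr .
$$
By tameness, $\|S_2(r)\|\le CN^{-2}$ uniformly in $r$. By (3.3), the contribution of $S_2$ is $O(N^{-2}\log N)$.

*Step 2: small values of $A$.* The counting rule gives $\|S_1(r)\|\le C/N$. We claim that
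$$
\|\mathbb 1(A\le\kappa^2)S_1(r)\|\le C\big(\kappa^{3/2}N^{-1}+N^{-2}\big),\qquad0<\kappa\le1 . \tag{3.10}
$$
The operator $A$ commutes with $-\Delta_z/(2N^2)$ and dominates it. So it suffices to bound $e^{\Delta_z/(N\kappa)^2}S_1(r)$.

Fix the sign $\pm$ and write $V_j(z)$ for the $j$-th potential in $S_1$. Let $p\le C(N\kappa)^3$ be the kernel of $e^{2\Delta_z/(N\kappa)^2}$. Using $2F(z)F(z')\le F(z)^2+F(z')^2$, the squared norm is at most
$$
\sum_{j,l}\int p(z-z')\,V_j(z)V_l(z')\,F(r)(z,x_3,\dots,x_N)^2\,dz'\,dz\,dx_3\cdots dx_N .
$$
The terms $j=l$ sum to $O(N\cdot N^{-3}\kappa^3)$. The others sum to $O(N^2\cdot N^{-6})$. This proves (3.10).

Decompose the spectrum of $A$ dyadically and use (3.3). We find $\|cF\|\le C/N$, which is the first claim. We also find that the spectral region $A\le\kappa_0^2$ contributes at most
$$
C\kappa_0^{3/2}\log(2/\kappa_0)\,N^{-1}+CN^{-2}\log^2N .
$$

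*Step 3: a third particle is close.* Let $\theta$ be a continuous cutoff which vanishes near $0$ and equals $1$ on $[\kappa_0^2,\infty)$. Put
$$
\zeta=\min\Big(1,\ \frac NL\min_{j\geq3}|z-x_j|\Big).
$$
Since $|\nabla\zeta|\le CN/L$ and $E_{N-2}\le CN$, we have $\|[\zeta,(1+A)^{-1}]\|\le C/L$.

For fixed $r$, the function $\mathbf G_A(r)\theta(A)$ is a uniform limit of polynomials in $(1+A)^{-1}$ with coefficients in $L^2(B_R)$. So its commutator with $\zeta$ tends to zero as $L\to\infty$, uniformly in $N$. On the support of $S_1(r)$ we have $\zeta\le(R+|r|)/L$. Dominated convergence in $r$, followed by $\kappa_0\to0$, yields
$$
\lim_{L\to\infty}\limsup_{N\to\infty}N\|\zeta\,cF\|=0 .
$$
Since $\zeta=1$ on $\{m=0\}$, this region is negligible in the statement.

On $\{m\ge2\}$ both functions in the statement have squared norm $O(N^{-7})$ for fixed $L$. On $\{m=1\}$ their difference has squared norm $o(N^{-5})$, by Lemma 3.5. These two facts and (3.9) also give $I\|\mathbb 1_{|s|\le L}c\psi\|^2\le C$ for all $L$. Hence $c\psi\in L^2$. $\square$

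The lemma shows that $v\in\mathcal K$. Together with the counting rule it gives
$$
\langle\Phi,\Gamma\Phi\rangle\le N^4\|c_{12}\Phi\|^2+CN^{5}N^{-6}\le C/N,
$$
which is (3.1).

We shall need one more consequence. Let $\Gamma^{(N-3)}$ be the part of $\Gamma$ acting on $x_4,\dots,x_N$. Then
$$
\|\Gamma^{(N-3)}\tilde\Phi\|\le CN^{3/2}. \tag{3.11}
$$
Indeed, the pair part is at most $CN^4\|c_{45}\Phi\|\le CN^{3/2}$. For the three-body part, expand the square and sort the pairs of triples by their overlap. The counting rule bounds the square by
$$
CN^4\,(N^{3-6}+N^{4-9}+N^{5-12}+N^{6-12})\le CN .
$$

### 3.4 Proof of condition (3.2)

Fix $\lambda$ with $\operatorname{Im}\lambda>0$ and write $u=u_\lambda$, so that
$$
(H_0-E-\lambda\Gamma-i/N)u=\Phi/N . \tag{3.12}
$$
Take the scalar product with $u$. The imaginary part is
$$
\|u\|^2+\operatorname{Im}\lambda\;N\langle u,\Gamma u\rangle=\operatorname{Im}\langle\Phi,u\rangle . \tag{3.13}
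$$
Together with the real part, this gives
$$
N\langle u,\Gamma u\rangle+N\langle u,(H_0-E)u\rangle\le C . \tag{3.14}
$$
It suffices to prove (3.2) along a subsequence of any given subsequence. We may therefore assume that $\langle\Phi,u\rangle\to\alpha$.

*Step 1: the three-body profile.* Define the symmetric function
$$
\Pi_u(\xi)=\int\varphi(X)^3\,\langle\tilde\Phi,u[X,\xi]\rangle\,dX .
$$
Lemma 3.5 and (3.5) show that $\Pi_{Pu}\to\alpha I\psi$ in $L^2_{\rm loc}$.

For fixed $\xi$ and any positions of $x_4,\dots,x_N$, we have
$$
\int n^2\,dX\le N\int n\,dX\le CL^3/N . \tag{3.15}
$$
Hence $\int\varphi^6\|(1+n)\tilde\Phi\|^2dX\le I+o(1)$. By the Cauchy–Schwarz inequality, Lemma 3.6 and (3.14),
$$
\limsup_{N\to\infty}\int_{\Omega_L}|\Pi_{(1-P)u}|^2\le CL^3 .
$$
Passing to a subsequence, $\Pi_u$ converges weakly in $L^2_{\rm loc}$ to a function $\Pi$ with
$$
\int_{\Omega_L}|\Pi-\alpha I\psi|^2\le CL^3 . \tag{3.16}
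$$

*Step 2: the attraction.* By symmetry,
$$
\langle u,\Gamma u\rangle=\binom N2N^2\|c_{12}u\|^2+\binom N3N^{-4}\iint W\|u[X,\xi]\|^2\,dX\,d\xi ,
$$
and
$$
\langle\mathcal Jg,c_{12}u\rangle=(N-2)N^{-6}\langle g,c\,\Pi_u\rangle .
$$
We use (3.9) and duality for the pair part, and the Cauchy–Schwarz inequality for the three-body part. This shows that $Q\Pi\in\mathcal K$ and
$$
\liminf N\langle u,\Gamma u\rangle\ge\frac1{6I}\|Q\Pi\|^2 . \tag{3.17}
$$
In $\langle\Phi,\Gamma u\rangle$ we replace $\Phi$ using Lemma 3.7 for the pair part and Lemma 3.5 for the three-body part. The errors are controlled by (3.14), and we obtain
$$
N\langle\Phi,\Gamma u\rangle\to\tfrac12\langle c\psi,c\Pi\rangle+\tfrac16\langle\psi,W\Pi\rangle=\tfrac16\langle v,Q\Pi\rangle . \tag{3.18}
$$

*Step 3: the limiting equation.* Let $\eta\in C_c^\infty(\mathbb R^6)$ be symmetric. Test (3.12) with the function $F$ defined by $F[X,\xi]=\eta(\xi)\varphi(X)^3\tilde\Phi$. The right side is $O(N^{-7})$. On the left,
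$$
\big((H_{\bar\lambda}-E+i/N)F\big)[X,\xi]=N^2\big((h_3-\bar\lambda\Gamma_3)\eta\big)(\xi)\,\varphi(X)^3\tilde\Phi+\rho[X,\xi],
$$
where $\rho$ is supported in $\xi\in\Omega_L$ for a fixed $L$. We claim that $\|(1+n)\rho\|\le CN^{-3/2}$. There are four kinds of terms.

- The kinetic energy of $X$, the trap for the first three particles, $H^{(N-3)}-E$ and $i/N$ give terms of norm $O(N^{-3})$, by Lemma 3.4. Since $1+n\le N$, they contribute $O(N^{-2})$.

- The term with $\Gamma^{(N-3)}$ contributes $O(N^{-3}N^{3/2})$, by (3.11) and (3.15).

- There are $O(N)$ terms $V_{ij}$, $w_{ij}$ or $W_{ii'j}$ with $i,i'\le3<j$. Each confines one more variable. Writing $n^2$ as a sum of indicator functions, the counting rule gives the weighted norm $O(N^2N^{-9/2})$ for each. For $w_{ij}$, first bound $n$ by one plus the number of $l\geq4$, $l\ne j$, within $3L/N$ of one of the first three particles other than $i$. This number commutes with $w_{ij}$.

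- There are $O(N^2)$ terms $W_{ijk}$ with $i\le3<j<k$. Each has weighted norm $O(N^2N^{-6})$.

This proves the claim. By Lemmas 3.4 and 3.6, the function $(1+n)^{-1}u$ has norm $O(N^{-3})$ on $\{\xi\in\Omega_L\}$. So $\langle\rho,u\rangle=O(N^{-9/2})$, while the main term is $N^{-4}\langle(h_3-\bar\lambda\Gamma_3)\eta,\Pi_u\rangle$. In the limit,
$$
\langle h_3\eta,\Pi\rangle=\lambda\langle Q\eta,Q\Pi\rangle .
$$

Put $\omega=\lambda Q^*Q\Pi\in\mathfrak E$. Since $\mathfrak E\subset L^3(\mathbb R^6)$, we have $\int_{\Omega_L}|\omega|^2\le CL^2$. The symmetric function $\Pi-\alpha I\psi-\omega$ is annihilated by $h_3$. By (3.16) and Lemma 3.3 it vanishes. Applying $Q$ gives $Q\Pi=\alpha Iv+\lambda KQ\Pi$, that is,
$$
Q\Pi=\alpha I(1-\lambda K)^{-1}v . \tag{3.19}
$$

*Step 4: conclusion.* Test (3.12) with $N\Phi$. By (3.18), (3.19) and (2.2), we obtain $(\sigma(\lambda)-i)\alpha=1$. In particular,
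$$
\operatorname{Im}\alpha=(1-\operatorname{Im}\sigma)|\alpha|^2 .
$$
By (3.17) and (3.19),
$$
\liminf\,\operatorname{Im}\lambda\;N\langle u,\Gamma u\rangle\ge\frac I6|\alpha|^2\operatorname{Im}\lambda\,\|(1-\lambda K)^{-1}v\|^2=-|\alpha|^2\operatorname{Im}\sigma .
$$
Now (3.13) yields $\limsup\|u\|^2\le|\alpha|^2$. Since $\langle\Phi,u\rangle\to\alpha$, we conclude that $\|u-\alpha\Phi\|\to0$. This is (3.2). $\square$

### 3.5 Proof of Proposition 2.4

The bounded function $f(r)-\psi$ satisfies
$$
(h+T)(f-\psi)=S:=\big(V(s-r/2)+V(s+r/2)\big)\psi .
$$
Take the Fourier transform in $s$ and use $cf=0$. For $p\ne0$ and $A=\frac32|p|^2$ we get
$$
\widehat{c\psi}(p)=-\int\mathbf G_A(r)\,\hat S(r,p)\,dr . \tag{3.20}
$$
This is justified by testing with $(h+T)^{-1}$ applied to functions whose Fourier transform in $s$ is smooth and compactly supported away from $p=0$.

*Part (a).* We first check that $v\perp\ker K$. Let $\theta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and put $\theta_L=\theta\big((|r|^2/2+2|s|^2/3)/L^2\big)$. Then $\theta_L\psi\in\mathfrak E$. For $|r|\le R$, the difference $\theta_L(r,s)-\theta_L(0,s)$ is $O(L^{-2})$ and is supported in $|s|\le CL$. Hence $Q(\theta_L\psi)\to v$, and $v$ lies in the closure of $\operatorname{Ran}Q$.

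It remains to show that $v\ne0$. For $W\ne0$ this follows from $\psi>0$.

In the second case, take $f_2$ proportional to $Y_{20}$ and put $\chi=wf_2$. Then $\chi$ lies in the same angular sector and $\langle f_2,\chi\rangle>0$. With $\kappa=\sqrt{A/2}$, we have for $|r|>R$
$$
(h+A)^{-1}\chi=\beta_A\,\kappa^3k_2(\kappa|r|)\,Y_{20},\qquad k_2(x)=e^{-x}(x^{-1}+3x^{-2}+3x^{-3}).
$$
By Green's formula, as $A\to0$ the coefficient $\beta_A$ tends to a nonzero multiple of $\langle f_2,\chi\rangle$. Furthermore, uniformly in $r$,
$$
\hat S(r,p)=2\cos(p\cdot r/2)\,m(|r|)+O(|p|),\qquad m(|r|)=\int V(s-r/2)\,\psi(r,s)\,ds .
$$
By transience, $m\to\int Vf=8\pi a>0$ as $|r|\to\infty$.

Take the scalar product of (3.20) with $cf_2$. By (3.3), the error $O(|p|)$ is negligible as $p\to0$. Integrate over the angles of $r$ and substitute $x=\kappa|r|$. As $p\to0$ along a fixed direction, the result tends to a nonzero multiple of
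$$
a\,Y_{20}(p/|p|)\int_0^\infty k_2(x)\,j_2(x/\sqrt3)\,x^2dx=\tfrac14\,a\,Y_{20}(p/|p|),
$$
where $j_2$ is the spherical Bessel function. Hence $c\psi\ne0$.

*Part (b).* Here $c=w$, and $K$ may be regarded as acting on $\operatorname{Ran}w\otimes L^2(ds)$. We indicate the dependence on $\delta\in[0,1]$ by a subscript. On $\operatorname{Ran}w$, the operator $w(h+A)^{-1}w$ is a scalar $k_\delta(A)$ with $k_\delta'<0$. The assumption on $J$ says that $1/\lambda$ lies in the range of $k_0$ for $\lambda\in J$. By Hardy's inequality, $K_\delta$ and $k_\delta(T)$ are norm continuous in $\delta$.

Let $\hat g$ be smooth and compactly supported in $p\ne0$, and put $u_g=(h+T)^{-1}g$. Let an index $\gamma$ denote the same function written in the coordinates of the pair $\gamma$. Then
$$
K_\delta g=w\,h_3^{-1}\sum_\gamma g_\gamma=w\sum_\gamma(u_g)_\gamma-w\,h_3^{-1}\sum_\gamma\sum_{\gamma'\ne\gamma}V_{\gamma'}(u_g)_\gamma .
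$$
The term $\gamma=12$ in the first sum on the right is $k_\delta(T)g$. All other terms involve $u_g$ only where a second pair is within distance $R$. Hardy's inequality therefore gives
$$
\|(K_\delta-k_\delta(T))g\|\le C\,\|\mathbb 1(|s|\le|r|/2+R)\,u_g\| .
$$
Replace $g$ by $e^{itk_\delta(T)}g$, and fix a small $\beta>0$. The region $|r|\ge\beta|t|$ contributes an exponentially small amount, by Lemma 3.2. The region $|s|\le\beta|t|/2+R$ contributes $O(t^{-2})$, by nonstationary phase. Both bounds are uniform in $\delta$.

By Cook's method, the limit
$$
g_\delta^+=\lim_{t\to\infty}e^{-itK_\delta}e^{itk_\delta(T)}g
$$
exists and is continuous in $\delta$. It lies in the absolutely continuous subspace of $K_\delta$. Its spectral measure for $K_\delta$ is that of $g$ for $k_\delta(T)$.

The constants in Lemma 3.2 are uniform in $\delta$, and $S(r,\cdot)$ is $O(\delta)$ in $L^1\cap L^2$. So (3.20) and (3.3) give $\|v_\delta\|\le C\delta$. They also show that $v_\delta/\delta$ converges weakly to the vector $\dot v$ with Fourier transform
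$$
-\sqrt3\,\hat V_0(p)\,|p|^{-2}\,b(p),\qquad b(p)=w\big[\cos(p\cdot r/2)\big].
$$
The function $b$ is analytic, nonzero almost everywhere, and satisfies $|b|\le C|p|^2$.

Choose $g\neq0$ with $\hat g$ equal to $b$ times a radial cutoff, supported where $1/k_0(\frac32|p|^2)\in J$. Then $g$, and hence $g_0^+\ne0$, is invariant under simultaneous rotations of $r$ and $s$. Every invariant vector has a Fourier transform of the form $\beta(|p|)b(p)$. Therefore
$$
\langle\dot v,g_0^+\rangle=\int\hat V_0(p)\,M(p)\,dp
$$
for a nonzero radial function $M\in L^2$ which does not depend on $V_0$.

Nonnegative, bounded, compactly supported radial functions span a dense subspace of the radial $L^2$-functions. So we can choose $V_0$ with $\langle\dot v,g_0^+\rangle\ne0$, enlarging $R$ if necessary. Then $\langle v_\delta,g_\delta^+\rangle\ne0$ for small $\delta>0$. The absolutely continuous part of $\nu$ thus gives positive mass to $J$. $\square$
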